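\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\calclayout

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oD}{\overline{D}}
\newcommand{\opi}{\overline{\pi}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
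\newtheorem{Def}[theorem]{Definition}
\newtheorem{Notation}[theorem]{Notation}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title[A short construction of the moduli of $\bQ$-Gorenstein pairs]{A short construction of the moduli of $\bQ$-Gorenstein pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Filipazzi and Inchiostro that $\bQ$-stable pairs with fixed invariants are parametrized by a proper Deligne--Mumford stack with projective coarse space.
Limits are constructed by forgetting the boundary and recovering it with the negativity lemma.
The existence of a simultaneous canonical model is reduced to the local freeness of one coherent sheaf.
The projectivity of the moduli space of stable pairs follows as well.
\end{abstract}

\maketitle

\section{Introduction}
In a family of weighted pointed stable curves, the markings form a Cartier divisor that is flat over the base.
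Hassett's construction of projective moduli spaces for these curves relies on this fact \cite{Has03}.
For a stable pair $(Y,D_Y)$ of higher dimension, only the sum $K_Y+D_Y$ has to be $\bQ$-Cartier, and the boundary need not vary flatly.
This complicates both the definition of the moduli functor \cites{Kol19} and the proof of its projectivity \cite{KP17}.

Filipazzi and Inchiostro \cite{FI} restored flatness by working with \emph{$\bQ$-stable pairs} $(X;D)$.
These are projective semi-log canonical pairs on which $K_X+D$ is semi-ample and $K_X+tD$ is ample for $t<1$ close to $1$.
Their numerical invariant is the polynomial $p(t)=(K_X+tD)^{\dim X}$.
The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{FI}}]\label{thm:main}
Let $n$ be a positive integer and let $p\in\bQ[t]$.
Let $I\subseteq(0,1]\cap\bQ$ be a finite set that contains $a+b$ whenever $a,b\in I$ and $a+b\le 1$.
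Then the $\bQ$-stable pairs of dimension $n$, with polynomial $p$ and coefficients in $I$, are parametrized by a proper Deligne--Mumford stack $\sF_{n,p,I}$ whose coarse moduli space is projective.
\end{theorem}

The case $I=\{1\}$ is \cite[Theorem 1.1]{FI}.
Families over possibly non-reduced bases are recalled in Definition \ref{def:family}.
For some sets $I$, having coefficients in $I$ is a closed condition that is not open, so a scheme structure has to be specified; see Remark \ref{rem:structure}.

The proof rests on three observations.
The first is that $D$ is determined by the morphism $\pi\colon X\to Y$ to the canonical model $(Y,D_Y)$, since
\[
D=\pi^*(K_Y+D_Y)-K_X .
\]
To find the limit of a one-parameter family, we take the stable limit of $(Y,D_Y)$ and extend $X$ over it so that $K_X$ is relatively ample, ignoring $D$.
The formula then defines the boundary, and the negativity lemma shows that it is effective.
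It follows at once that the new central fiber is reduced and has the required singularities.

The second observation is that the canonical models of the fibers of a family fit together if and only if the log pluricanonical sections of one fixed degree lift.
This condition is represented by an ordinary flattening stratification.

The third is that Hassett's argument applies directly to the ample divisor $K_X+tD$.
Moreover, positivity passes from $K_X+tD$ to $K_X+D$, because a quotient of a nef vector bundle is nef.
Thus we also recover the main application in \cite{FI}, a result first proved by Kov\'acs and Patakfalvi \cite{KP17}.

\begin{theorem}[{\cite[Theorem 1.3]{FI}}]\label{thm:ksba}
Let $\cK$ be a proper Deligne--Mumford stack with the following properties:
\begin{enumerate}
\item for $S$ normal, the morphisms $S\to\cK$ correspond to the stable families $q\colon(Y,D_Y)\to S$ whose fibers have dimension $n$, volume $v$, and coefficients in $I$; and
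\item there are an integer $m_0>0$ and line bundles $\cL_k$ on $\cK$, for $k\ge1$, that pull back to $\det q_*\cO_Y(km_0(K_{Y/S}+D_Y))$ under each such morphism.
\end{enumerate}
Then $\cK$ has a projective coarse moduli space.
\end{theorem}

\subsection{Structure of the paper}
In \S~\ref{sec:prelim} we recall the definitions and state the results taken from the literature.
Boundedness is proved in \S~\ref{sec:bounded}, algebraicity in \S~\ref{sec:functor}, and properness in \S~\ref{sec:proper}.
In \S~\ref{sec:proj} we prove projectivity, which completes the proofs of both theorems.

\subsection{Connections with other works}
No result of \cite{FI} is assumed, but several ideas come from there.
The argument with extremal rays in \S~\ref{sec:bounded} is theirs, and so is the plan of building the limit over the limit of the canonical models.
They use the negativity lemma to lift a single stable pair to a $\bQ$-stable pair \cite[\S~2.8]{FI}; our proof of properness applies this device to a degeneration.
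It amounts to treating $X\to Y$ as a stable map in the sense of Alexeev \cite{Ale96}; see also \cite{DR}.
The use of a Hilbert scheme in \S~\ref{sec:functor} is standard.
The use of the ampleness lemma in \S~\ref{sec:proj} follows \cite{Kol90,Has03}, and a comparison of determinants similar to ours appears in \cite[\S~7]{FI}.

Compared with \cite{FI}, we need no auxiliary theory of pairs with a constant part, no theorem on the extraction of divisors, no descent of gluing data along contractions, and no theorem descending semi-ampleness from the normalization.
We also avoid all of \cite[\S~6]{FI}, which constructs canonical models over reduced bases and shows that the map to the moduli of stable pairs is finite.
The representability of simultaneous canonical models is due to Koll\'ar and is quoted in \cite[\S~2.10]{FI}.
Here we prove the case that is needed.

Koll\'ar treats a more general problem, with several independently perturbed coefficients, in \cite[\S~8.3]{Kol23}.
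We use no result from that section, although individual steps may have counterparts there.
Nor do we assume the existence or the projectivity of the moduli stack of stable pairs.
For related theories, see \cite{Bir22} on stable minimal models and \cite{MZ} on wall crossing.
A proof of log abundance has recently been announced \cite{OAI26}; our arguments do not depend on it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and conventions}
All schemes are defined over $\bC$.
Base schemes are Noetherian; as usual, the resulting stack extends to all schemes by passing to limits.
Conditions on fibers refer to geometric fibers.
We follow \cite{KM98,Kol13} for singularities of pairs, and write lc and slc for log canonical and semi-log canonical.
The pairs that we parametrize are connected (allowing disconnected ones only adds products and quotients by symmetric groups).
Their normalizations are handled one component at a time.

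An open subset is \emph{big} if its complement has codimension at least $2$, and \emph{relatively big} if it is big in every fiber.
On a flat family with $S_2$ fibers, sections of a line bundle extend uniquely from a relatively big open subset \cite[Proposition 3.5]{HK04}.

\subsection{Contractions}\label{ss:contr}
Let $\pi\colon X\to Y$ be a projective surjective morphism of reduced, pure-dimensional schemes of finite type.
It is a \emph{contraction} if $\pi_*\cO_X=\cO_Y$, and it is \emph{birational} if it restricts to an isomorphism between dense open subsets.
Let $V\subseteq Y$ be the largest open subset over which $\pi$ is finite, and let $\Ex(\pi)$ be the union of the contracted curves.
We use three elementary facts.
\begin{itemize}
\item[(a)] A contraction is an isomorphism over $V$. Its fibers are connected, so $\pi^{-1}(V)=X\setminus\Ex(\pi)$.
\item[(b)] If $\pi$ is birational, then $V$ is big, by a dimension count.
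\item[(c)] If $Y$ is $S_2$ and $\pi$ is birational and an isomorphism over a big open subset $\iota\colon U\to Y$, then $\pi$ is a contraction. Indeed, $\cO_Y\subseteq\pi_*\cO_X\subseteq\iota_*\cO_U=\cO_Y$.
\end{itemize}

\subsection{Stable pairs and $\bQ$-stable pairs}
A \emph{stable pair} is a projective slc pair $(Y,D_Y)$ with rational coefficients and with $K_Y+D_Y$ ample.

\begin{Def}\label{def:pair}
A \emph{$\bQ$-stable pair} $(X;D)$ is a projective slc pair $(X,D)$ such that:
\begin{enumerate}
\item $D$ is $\bQ$-Cartier, and $K_X+tD$ is ample for all $t<1$ close to $1$; and
\item there is a birational contraction $\pi\colon X\to Y$ onto a stable pair $(Y,D_Y)$, with $D_Y=\pi_*D$ and $K_X+D=\pi^*(K_Y+D_Y)$.
\end{enumerate}
We call $(Y,D_Y)$ the \emph{canonical model} and $(K_X+tD)^{\dim X}$ the \emph{polynomial} of $(X;D)$.
\end{Def}

\begin{Lemma}\label{lem:semiample}
Let $(X,D)$ be a projective slc pair.
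If $K_X+D$ is semi-ample and $K_X+tD$ is ample for one rational $t<1$, then $(X;D)$ is $\bQ$-stable.
\end{Lemma}

\begin{proof}
Condition (1) follows by taking linear combinations.
Let $\pi\colon X\to Y$ be the contraction defined by $K_X+D$.
Since $-D$ is $\pi$-ample, we have $\Ex(\pi)\subseteq\Supp D$.
By \S~\ref{ss:contr}, $\pi$ is birational, and it is an isomorphism over a big open set $V$ whose preimage contains the generic points of the double locus of $X$.

Let $U\subseteq Y$ be open and let $g\in\cO_Y(U\cap V)$.
Then $g$ is regular on the normalization of $U$, hence on the normalization of $\pi^{-1}(U)$.
Each codimension $1$ point of $\pi^{-1}(U)$ is normal or lies over $V$, so $g$ is regular there.
As $X$ is $S_2$, we get $g\in\cO_X(\pi^{-1}(U))=\cO_Y(U)$.
Thus $Y$ is $S_2$, and therefore demi-normal.

A multiple $m(K_X+D)$ is the pull-back of an ample line bundle on $Y$.
This line bundle agrees with $\cO_Y(m(K_Y+\pi_*D))$ on $V$, hence everywhere.
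So $K_Y+\pi_*D$ is ample and pulls back to $K_X+D$.
On the normalizations, this equality shows that $(Y,\pi_*D)$ is slc.
\end{proof}

\subsection{Families}\label{ss:families}
Fix $n$, $p$, and a positive rational number $r$, and set $I_r=\frac1r\bZ\cap(0,1]$.
For Theorem \ref{thm:main}, $r$ will be the \emph{index} of $I$, that is, the least positive rational number with $rI\subseteq\bZ$.

A \emph{flat pair} over $B$ consists of a flat proper morphism $f\colon X\to B$ and a closed subscheme $Z\subseteq X$, flat over $B$, subject to the following conditions on the fibers.
Each $X_b$ is connected and demi-normal of pure dimension $n$.
Each $Z_b$ is empty or of pure dimension $n-1$ without embedded points, and $X_b$ is smooth at the generic points of $Z_b$.
For a flat pair, $f$ is Gorenstein and $Z$ is a relative Cartier divisor on a relatively big open set $\iota\colon U\to X$.
We put
\[
D=\tfrac1rZ,\qquad \cO_X(iK_{X/B}+jZ)=\iota_*\bigl(\omega_{U/B}^{\otimes i}(jZ|_U)\bigr)\quad\text{for } i,j\in\bZ .
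\]
Such a sheaf commutes with every base change if and only if it is flat over $B$ with $S_2$ fibers; see \cite[\S~3]{HK04} and \cite[Proposition 5.1.4]{AH11}.

We also recall \cite[Definitions 1, 2, and 10]{Kol19}.
A \emph{stable family} $(Y,D_Y)\to B$ is a flat projective morphism whose fibers are stable pairs, such that $K_{Y/B}+D_Y$ is $\bQ$-Cartier and $D_Y$ is a rational multiple of a K-flat relative Mumford divisor $Z_Y$.
A \emph{relative Mumford divisor} is the closure of a relative Cartier divisor on a relatively big open set, with $Y_b$ smooth at the generic points of $Z_{Y,b}$.
It is \emph{K-flat} if, after localizing $B$ and making the residue field infinite by a flat local extension, $\rho_*Z_Y$ is a relative Cartier divisor for every finite $\rho\colon Y\to\bP^n_B$.
Here $\rho_*Z_Y$ is the closure of the divisor defined by the determinant of $\rho_*\cO_{Z_Y}$ on a relatively big open subset of $\bP^n_B$.

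Over a reduced base, K-flatness is automatic.
Over a smooth curve $C$, a family is stable if and only if $K_Y+D_Y$ is relatively ample and $(Y,D_Y+Y_c)$ is slc for every $c\in C$ \cite[\S~2.1]{Kol23}.
In this last case we allow disconnected fibers.

\begin{Def}[{\cite[\S~2.10]{FI}}]\label{def:family}
A flat pair $(X,Z)\to B$ is a \emph{family of $\bQ$-stable pairs} if:
\begin{itemize}
\item[(F)] each fiber $(X_b;D_b)$ is $\bQ$-stable with polynomial $p$;
\item[(K)] each sheaf $\cO_X(iK_{X/B}+jZ)$ commutes with every base change; and
\item[(A)] there are a stable family $(Y,D_Y)\to B$ and a crepant $B$-morphism $\pi\colon X\to Y$ that gives the canonical model of each fiber.
\end{itemize}
We denote by $\sF$ the category of these families, with cartesian diagrams as morphisms.
\end{Def}

Crepant means that $\pi^*\cO_Y(m(K_{Y/B}+D_Y))\cong\cO_X(m(K_{X/B}+D))$ for sufficiently divisible $m$.
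This is the form in which condition (A) is imposed in \cite[\S~4]{FI}.
The pairs in $\sF$ are those with coefficients in $I_r$.
We return to the subset $I\subseteq I_r$ at the end of \S~\ref{sec:proper}.

\subsection{Results from the literature}
Apart from standard material, Theorem \ref{thm:main} depends on the following results, all of which are also used in \cite{FI}.

\begin{itemize}
\item[(R1)] \emph{Boundedness} \cite[Theorem 1.1]{HMX}.
Stable pairs $(Y,\Delta)$ of fixed dimension and volume, with coefficients in a fixed finite subset of $\bQ$, form a bounded family.
There is one integer $m$ such that $m(K_Y+\Delta)$ is Cartier and very ample for all of them.

\item[(R2)] \emph{Cone theorem} \cite[Theorem 1.1]{Fuj11}.
For a projective lc pair $(S,\Gamma)$ of dimension $n$, the cone $\overline{NE}(S)$ is generated by its $(K_S+\Gamma)$-nonnegative part and by curves $\ell$ with $-2n\le(K_S+\Gamma)\cdot\ell<0$.

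\item[(R3)] \emph{Hulls} (\cite[Theorem 21]{Kol08}, \cite[\S~3.3]{Kol23}).
Given a projective flat pair over $B$ and integers $i,j$, there is a locally closed decomposition $B'\to B$ with the following property.
A morphism $T\to B$ factors through $B'$ if and only if $\cO_{X_T}(iK_{X_T/T}+jZ_T)$ is flat over $T$ with $S_2$ fibers.

\item[(R4)] \emph{Stable reduction} (\cite[\S~7]{HX13}, \cite[\S~2.4]{Kol23}).
A stable family over a punctured smooth curve has at most one stable extension across the puncture, and it has one after a finite base change.

\item[(R5)] \emph{Good minimal models} \cite[Theorem 1.1]{HX13}.
Let $W\to T$ be a projective morphism of normal varieties and let $(W,\Theta)$ be dlt with rational coefficients.
Let $T^0\subseteq T$ be an open set whose preimage meets every stratum of $\lfloor\Theta\rfloor$.
If $(W,\Theta)$ has a good minimal model over $T^0$, then it has one over $T$.

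\item[(R6)] \emph{Depth} \cite[Theorem 7.20]{Kol13}.
Let $X$ be slc, and let $G$ be a $\bQ$-Cartier integral divisor with no component in the singular locus.
If $x\in X$ is not an lc center, then $\operatorname{depth}_x\cO_X(G)\ge\min\{3,\operatorname{codim}_Xx\}$.

\item[(R7)] \emph{Semipositivity} \cite[Theorem 1.11]{Fuj18}.
Let $(X,\Delta)$ be slc, and let $f\colon X\to C$ be a flat projective morphism onto a smooth projective curve.
If $\cO_X(k(K_{X/C}+\Delta))$ is invertible and $f$-generated, with $k>0$, then its push-forward is nef.

\item[(R8)] \emph{Ampleness lemma} \cite[Lemma 3.9]{Kol90}, for the bundle $(\Sym^dP)^{\oplus2}$.
Let $P$ be a nef vector bundle of rank $h$ on a proper scheme $B$, and let $Q_1,Q_2$ be quotient bundles of $\Sym^dP$.
Attach to $b\in B(\bC)$ the $\GL_h$-orbit of the pair of kernels in $\Sym^d\bC^h$.
If this map has finite fibers and each such pair has finite stabilizer in $\PGL_h$, then $\det Q_1\otimes\det Q_2$ is ample.
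\end{itemize}

\section{Boundedness}\label{sec:bounded}
Here we choose a polarization that works for all the pairs in $\sF$.

\begin{Prop}\label{prop:bounded}
There are a rational number $\tau\in(0,1)$ and an integer $N>0$, with $N/r$ and $N\tau/r$ integers, such that the following holds for every $(X;D)$ in $\sF$, with canonical model $(Y,D_Y)$:
\begin{enumerate}
\item $NK_X$, $ND$, and $N\tau D$ are Cartier;
\item $\cO_X(N(K_X+\tau D))$ is very ample and has no higher cohomology, and the Hilbert polynomials of $X$ and $Z=rD$ with respect to it lie in a fixed finite set; and
\item $\cO_Y(N(K_Y+D_Y))$ is very ample and has no higher cohomology, and its section ring is generated in degree $1$.
\end{enumerate}
\end{Prop}

\begin{proof}
The stable pair $(Y,D_Y)$ has volume $p(1)$ and coefficients in $I_r$.
By (R1), $M(K_X+D)$ is Cartier for a fixed integer $M>0$.
Set $H_s=K_X+s(K_X+D)$, which is ample for $s\gg0$.
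A curve $\ell$ with $K_X\cdot\ell<0$ must therefore satisfy $(K_X+D)\cdot\ell>0$, and hence $M(K_X+D)\cdot\ell\ge1$.
Since $K_X+D$ is nef, (R2) applied to the normalization of $(X,0)$ shows that $H_{2nM}$ is nef.
Then $H_{2nM+1}$ is ample, as it lies strictly between a nef class and an ample class.

So $(X,\tau D)$ is stable for $\tau=\frac{2nM+1}{2nM+2}$.
It has volume $p(\tau)$ and coefficients in $\tau I_r$, and (R1) applies to it too.
Both $K_X+D$ and $K_X+\tau D$ have bounded Cartier index, so $K_X$ and $D$ do as well.
Generic flatness and Serre's theorems, applied to the two bounded families, now give (1)--(3) for $N$ sufficiently divisible.
\end{proof}

\begin{Notation}\label{not:AL}
We fix $\tau$ and $N$ as above. For a flat pair over $B$, we write
\[
A=\cO_X(N(K_{X/B}+\tau D)),\qquad L=\cO_X(N(K_{X/B}+D)).
\]
If (F) and (K) hold, then $A$, $L$, $\cO_X(ND)$, and $\cO_X(N\tau D)$ are flat over $B$ and invertible on the fibers. Hence they are line bundles.
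\end{Notation}

\section{The moduli functor}\label{sec:functor}
To show that $\sF$ is algebraic, we first turn condition (A) into linear algebra.

Let $L$ be a line bundle on a flat proper $B$-scheme $f\colon X\to B$.
By \cite[III, 7.7.6]{EGA}, there is a coherent sheaf $\cQ$ on $B$, compatible with base change, such that
\[
f_*(L\otimes f^*\mathcal G)=\mathcal{H}om(\cQ,\mathcal G)
\]
functorially in the quasi-coherent sheaf $\mathcal G$.
The restriction map $(f_*L)_b\to H^0(X_b,L_b)$ is then the map $\operatorname{Hom}(\cQ_b,\cO_{B,b})\to\operatorname{Hom}(\cQ_b,k(b))$.
By Nakayama's lemma, it is surjective if and only if $\cQ$ is free at $b$.

\begin{Prop}\label{prop:A}
Let $(X,Z)\to B$ be a flat pair satisfying {\rm(F)} and {\rm(K)}, and let $L$ be as in Notation \ref{not:AL}.
Then {\rm(A)} holds if and only if $\cQ$ is locally free.
In this case, each $f_*L^m$ with $m\ge0$ is locally free and commutes with base change, and one can take $Y=\Proj_B\bigoplus_m f_*L^m$.
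\end{Prop}

\begin{proof}
{\bf Step 1:} We assume that $\cQ$ is locally free, and construct $(Y,D_Y)$.

All sections of $L_b$ lift.
By Proposition \ref{prop:bounded}(3), so do all sections of $L_b^m$.
Thus $f_*L^m$ is locally free and commutes with base change, and $L$ is $f$-generated.
We obtain a morphism $\pi\colon X\to Y=\Proj_B\bigoplus_m f_*L^m$, where $Y$ is flat over $B$, $L=\pi^*\cO_Y(1)$, and each $\pi_b$ gives the canonical model.

Let $V\subseteq Y$ be the relatively big open set over which $\pi$ is finite.
Over $V$, $\pi$ is an isomorphism on the fibers, hence an isomorphism by flatness.
Let $Z_Y$ be the closure in $Y$ of $Z\cap\pi^{-1}(V)$.
It is a relative Mumford divisor, and we set $D_Y=\frac1rZ_Y$.
The sheaves $\cO_Y(N(K_{Y/B}+D_Y))$ and $\cO_Y(1)$ agree on $V$, hence on $Y$.
So $K_{Y/B}+D_Y$ is $\bQ$-Cartier and $\pi$ is crepant.

To check K-flatness, let $B$ be local and let $\rho\colon Y\to\bP^n_B$ be finite.
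The complex $R(\rho\pi)_*\cO_Z$ is perfect, since $Z$ is flat and proper over $B$ and $\bP^n_B$ is smooth over $B$.
Its support contains no fiber of $\bP^n_B$, so its determinant defines a relative Cartier divisor \cite[Chapter II]{KM76}.
Away from $\rho(Y\setminus V)$, the complex is $\rho_*\cO_{Z_Y}$.
So this Cartier divisor agrees with $\rho_*Z_Y$ on a relatively big open set, and hence everywhere.
This proves (A).

{\bf Step 2:} We assume (A), and show that $\cQ$ is locally free.

Freeness at $b$ can be tested modulo the powers of the maximal ideal $\fm$.
So we may assume that $B$ is Artinian and local, and we must lift the sections of $L_b$.
Choose $k>0$ such that $H=\cO_Y(kN(K_{Y/B}+D_Y))$ is invertible and $\pi^*H\cong L^k$.
Then $H_b=G_b^k$, where $G_b=\cO_{Y_b}(N(K_{Y_b}+D_{Y,b}))$.
Consider the exact sequence
\[
H^1(Y,1+\fm\cO_Y)\to\Pic Y\to\Pic Y_b\to H^2(Y,1+\fm\cO_Y).
\]
The outer terms are $\bQ$-vector spaces, via the logarithm.
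The last one has no torsion, so $G_b$ lifts to a line bundle $G$ on $Y$.
The first one is divisible, so we can arrange that $G^k\cong H$.

Now $L^{-1}\otimes\pi^*G$ is a torsion element in the kernel of $\Pic X\to\Pic X_b$.
The units of $H^0(X_b,\cO_{X_b})=k(b)$ lift, so this kernel is the $\bQ$-vector space $H^1(X,1+\fm\cO_X)$.
Hence $L\cong\pi^*G$.
Every section of $L_b$ comes from a section of $G_b$, and the latter lifts to $G$ because $H^1(Y_b,G_b)=0$.
\end{proof}

\begin{theorem}\label{thm:algebraic}
The category $\sF$ is an algebraic stack of finite type over $\bC$, with affine diagonal.
\end{theorem}

\begin{proof}
Conditions (F) and (K) are fppf local on the base, and so is (A) by Proposition \ref{prop:A}.
Descent is effective because $A$ is a functorial relatively ample line bundle.
Thus $\sF$ is a stack.
By Proposition \ref{prop:bounded}(2), it is a finite disjoint union of substacks on which the Hilbert polynomials of $X$ and $Z$ are constant.
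We treat one of them.
On it, $f_*A$ is a vector bundle of some rank $h$.

Start with the Hilbert scheme of flags $Z\subseteq X\subseteq\bP^{h-1}$ with these polynomials, and modify it successively as follows.
\begin{enumerate}
\item Pass to the open subscheme over which $(X,Z)$ is a flat pair.
Openness follows from \cite[IV, \S~12.2]{EGA}, the semicontinuity of fiber dimension, and the fact that nodes deform to nodes or smooth points.
\item Apply (R3) for $0\le i\le N$ and $0\le j\le N/r$.
Then pass to the open subscheme over which $\cO_X(NK_{X/B})$, $\cO_X(ND)$, and $\cO_X(N\tau D)$ are invertible.
Tensoring with powers of the first two gives (K) for all $i$ and $j$.
\item Pass to the flattening stratification of the sheaf $\cQ$ attached to $L$.
Now the sections of $L_b$ lift, so the global generation of $L_b$ is an open condition. Impose it.
\item Pass to the open subscheme over which $(X_b,D_b)$ is slc with polynomial $p$.
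The first condition is open because $K_{X/B}+D$ is $\bQ$-Cartier \cite[Corollary 4.45]{Kol23}, and the second by flatness.
\item Pass to the scheme of isomorphisms $\cO_X(1)\cong A$, which is affine and of finite type over the base.
Now (F) holds by Lemma \ref{lem:semiample}, and (A) holds by Proposition \ref{prop:A}.
\item Pass to the open subscheme over which the induced map of vector bundles $\cO^{\oplus h}\to f_*A$ is an isomorphism.
\end{enumerate}
The result is a separated scheme $S$ of finite type.
A morphism $B\to S$ gives a family in $\sF(B)$ together with a basis of $f_*A$.
Conversely, such a family and basis give an embedding $X\subseteq\bP^{h-1}_B$ and an isomorphism $\cO_X(1)\cong A$.
By Propositions \ref{prop:bounded} and \ref{prop:A}, these data define a unique morphism $B\to S$.
Hence our substack is $[S/\GL_h]$.
\end{proof}

\section{Properness of $\sF_{n,p,I}$}\label{sec:proper}
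Since $\sF$ is of finite type over $\bC$, the valuative criteria can be checked on curves.
Let $0\in C$ be a point of a smooth affine curve, which we shrink around $0$ when convenient.
The superscript $0$ denotes an object over $C^0=C\setminus\{0\}$, and the subscript $0$ denotes the fiber over $0$.

\begin{Prop}\label{prop:limit}
After a finite base change, every family $(X^0,Z^0)\in\sF(C^0)$ extends to a family in $\sF(C)$.
\end{Prop}

\begin{proof}
Let $\pi^0\colon X^0\to Y^0$ be given by (A).
By (R4), we may assume that its target extends to a stable family $(Y,D_Y)\to C$.
Let $(\oX^0,\Gamma^0+\oD^0)$ and $(\oY,\Gamma_Y+\oD_Y)$ be the normalizations, where $\Gamma^0$ and $\Gamma_Y$ are the conductors.
The pair $(\oX^0,\Gamma^0)$ is lc.
Over $\oY^0$, the divisor $K_{\oX^0}+\Gamma^0$ is $\bQ$-linearly equivalent to $-\oD^0$, so it is relatively ample.

{\bf Step 1:} We extend $\oX^0$ over $\oY$, without the boundary $\oD^0$.

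Compactify $\oX^0$ over $\oY$ and resolve singularities.
This gives a projective birational morphism $W\to\oY$ such that $W^0\to\oX^0$ is a log resolution.
Let $\Theta$ be the closure of the sum of the strict transform of $\Gamma^0$ and the reduced exceptional divisor of $W^0\to\oX^0$.
We may assume that $W$ is smooth and that $\Theta+W_0$ has simple normal crossing support.
Then no stratum of $\Theta$ lies in $W_0$.

The pair $(W^0,\Theta^0)$ has a minimal model over $\oX^0$ whose log canonical divisor is the pull-back of $K_{\oX^0}+\Gamma^0$ \cite[Theorem 1.34]{Kol13}.
This is a good minimal model over $\oY^0$.
By (R5), $(W,\Theta)$ has a good minimal model over $\oY$, and hence a log canonical model
\[
\opi\colon(\oX,\Gamma)\to\oY .
\]
It extends $(\oX^0,\Gamma^0)$, the divisor $\Gamma$ is the closure of $\Gamma^0$, and $K_{\oX}+\Gamma$ is $\opi$-ample.

{\bf Step 2:} We recover the boundary.

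Define a $\bQ$-Cartier divisor $\oD$ extending $\oD^0$ by
\begin{equation}\label{eq:crepant}
K_{\oX}+\Gamma+\oD=\opi^*(K_{\oY}+\Gamma_Y+\oD_Y).
\end{equation}
Since $\pi^0$ is an isomorphism over a big open set, we have $\opi_*\Gamma=\Gamma_Y$, and so $\opi_*\oD=\oD_Y\ge0$.
As $-\oD$ is $\opi$-ample, the negativity lemma \cite[Lemma 3.39]{KM98} gives $\oD\ge0$.

Add $\oX_0=\opi^*\oY_0$ to both sides of \eqref{eq:crepant}.
Since $(\oY,\Gamma_Y+\oD_Y+\oY_0)$ is lc, so is $(\oX,\Gamma+\oD+\oX_0)$.
In particular, $\oX_0$ is reduced and has no component in common with $\oD$, so $\oD$ is the closure of $\oD^0$.
Moreover, the divisor
\[
K_{\oX}+\Gamma+t\oD=(1-t)(K_{\oX}+\Gamma)+t\,\opi^*(K_{\oY}+\Gamma_Y+\oD_Y)
\]
is ample over $C$ for a rational $t\in[\tau,1)$ close to $1$.
For this $t$, the family $(\oX,\Gamma+t\oD)\to C$ is stable.

{\bf Step 3:} We descend from the normalization.

By (R4), after a further base change, $(X^0,tD^0)$ extends to a stable family $(X,tD)\to C$.
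The base change preserves the normality of $\oX$ and $\oY$ and the conclusions of Step 2 \cite[\S~7.1]{KM98}.
The normalization of $(X,tD)$ is a stable family extending $(\oX^0,\Gamma^0+t\oD^0)$.
By the uniqueness in (R4), it is $(\oX,\Gamma+t\oD)$.
Write $\nu\colon\oX\to X$ and $g\colon\oX\to Y$ for the resulting morphisms.

Let $U\subseteq X$ be the union of $X^0$ and the normal locus.
It is big because $X_0$ is reduced, and $g$ descends to a morphism $U\to Y$.
Given $x\in X$, choose an affine open set $Y'\subseteq Y$ containing the finite set $g(\nu^{-1}(x))$.
Then $x$ has a neighborhood $X'$ with $g(\nu^{-1}(X'))\subseteq Y'$.
Since $X$ is $S_2$, the morphism $X'\cap U\to Y'$ extends to $X'$.
We thus obtain a projective birational morphism $\pi\colon X\to Y$.

By \eqref{eq:crepant} and the crepancy of $\pi^0$, the equality
\begin{equation}\label{eq:crepant2}
K_X+D=\pi^*(K_Y+D_Y)
\end{equation}
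holds on $U$, hence on $X$.
So $K_X+D$ is $\bQ$-Cartier.
Since $K_X+tD$ is $\bQ$-Cartier too, so are $K_X$ and $D$.
The pair $(X,D+X_0)$ is slc, because its normalization is lc.

{\bf Step 4:} We verify (F), (K), and (A).

The morphism $\pi$ is an isomorphism over a big open subset of $Y^0$.
It is also one over the generic points of $Y_0$, where $Y$ is normal.
By \S~\ref{ss:contr}(c), $\pi$ is a contraction.
As $-D$ is $\pi$-ample, $\Ex(\pi)\subseteq\Supp D$, and $\Supp D$ contains no component of $X_0$.
By \S~\ref{ss:contr}(a) and (b), $\pi_0\colon X_0\to Y_0$ is birational and an isomorphism over a big open set.
So $\pi_0$ is a contraction as well.

By adjunction, $(X_0,D_0)$ is slc, and \eqref{eq:crepant2} restricts to the central fibers.
As $K_{X_0}+tD_0$ is ample, $(X_0;D_0)$ is $\bQ$-stable with canonical model $(Y_0,D_{Y,0})$.
Its polynomial is $p$, because $K_X$ and $D$ are $\bQ$-Cartier.

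Let $Z$ be the subscheme with ideal $\cO_X(-rD)$. It is flat over $C$, since its associated points lie over $C^0$.
No lc center of $X$ lies in $X_0$, because $(X,X_0)$ is slc.
By (R6), each $\cO_X(iK_{X/C}+jZ)$ restricts to an $S_2$ sheaf on $X_0$.
For $(i,j)=(0,-1)$, this shows that $Z_0$ has no embedded points, so $(X,Z)$ is a flat pair.
For arbitrary $(i,j)$, it gives (K).
Conditions (F) and (A) follow from the previous two paragraphs.
\end{proof}

\begin{theorem}\label{thm:proper}
The stack $\sF$ is a proper Deligne--Mumford stack.
\end{theorem}

\begin{proof}
For a family in $\sF(C)$, the family $(X,\tau D)\to C$ is stable and determines $Z$.
By (R4), an isomorphism over $C^0$ between two such families extends over $C$.
So the diagonal of $\sF$ is proper.
It is affine by Theorem \ref{thm:algebraic}, hence finite.
In characteristic $0$, this implies that $\sF$ is separated and Deligne--Mumford.
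Proposition \ref{prop:limit} now gives properness.
\end{proof}

It remains to restrict the coefficients. Let $I$ be as in Theorem \ref{thm:main}, with index $r$.

\begin{Lemma}\label{lem:closed}
The pairs with coefficients in $I$ form a closed subset $\Sigma$ of $\sF$.
\end{Lemma}

\begin{proof}
Over an integral base, the multiplicities of the components of $Z_b$ are constant on a dense open set.
So $\Sigma$ is constructible, and it suffices to consider a family over $C$ whose general fiber lies in $\Sigma$.
Write $D=\sum a_iD_i$, with $D_i$ prime and $a_i\in I$.
As $X$ is smooth at the generic points of $D_0$, each coefficient of $D_0$ has the form $\sum m_ia_i$ for some integers $m_i\ge0$.
This coefficient is at most $1$, so it belongs to $I$.
\end{proof}

\begin{Def}
We let $\sF_{n,p,I}$ be the closed substack of $\sF$ supported on $\Sigma$, with the structure of an open substack if $\Sigma$ is open, and with the reduced structure otherwise.
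\end{Def}

\begin{Remark}\label{rem:structure}
Over a reduced base, the objects of $\sF_{n,p,I}$ are exactly the families in $\sF$ whose fibers have coefficients in $I$.
If $\Sigma$ is open, this holds over every base.
That is the case when $I=I_r$, and in particular when $I=\{1\}$.

If $\Sigma$ is not open, no algebraic stack of finite type has this property over every base.
Indeed, its map to $\sF$ would be a formally \'etale monomorphism of finite type, hence an open immersion.
This situation does occur.
For $I=\{\frac25,\frac35,\frac45,1\}$, the divisor $\frac25x$ on a curve of genus $2$ deforms to $\frac15x+\frac15x'$.
So a choice of scheme structure, which is not specified in \cite{FI}, is needed for such $I$.
Theorem \ref{thm:main} holds for every closed substack supported on $\Sigma$.
\end{Remark}

\section{Projectivity}\label{sec:proj}
Call a line bundle on a proper Deligne--Mumford stack \emph{ample} if a positive power descends to an ample line bundle on the coarse space.
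Some power always descends, and the stack admits a finite surjective morphism from a scheme \cite[Th\'eor\`eme 16.6]{LMB}.
Ampleness can be checked on any such scheme.

\begin{theorem}\label{thm:ample}
Let $f\colon X\to\sF$ be the universal family.
For $d\gg0$, the line bundles $\det f_*A^d$ and $\det f_*L^d$ are ample.
\end{theorem}

\begin{proof}
We pull everything back along a finite surjective morphism $B\to\sF$ from a scheme.
The divisor $E=ND$ is Cartier and contains no component of a fiber, so it is flat over $B$.
Set
\[
P=f_*A,\qquad Q_0=f_*(A^d(-E)),\qquad Q_1=f_*A^d,\qquad Q_2=f_*(A^d|_E).
\]
For $d\gg0$, Serre's theorems give the following:
\begin{itemize}
\item these sheaves are vector bundles that commute with base change, and the sequence $0\to Q_0\to Q_1\to Q_2\to0$ is exact;
\item $\Sym^dP$ surjects onto $Q_1$ and $Q_2$, and the kernels at $b$ cut out $X_b$ and $E_b$ in $\bP(P_b)$; and
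\item $A^d(-E)=\cO_X\bigl(dN(K_{X/B}+(\tau-\frac1d)D)\bigr)$ is $f$-generated, and $\tau>\frac1d$.
\end{itemize}
The bundle $f_*L^d$ also commutes with base change, by Proposition \ref{prop:A}.
Pulling back to smooth projective curves and applying (R7), we see that $P$, $Q_0$, and $f_*L^d$ are nef.

The orbit of the two kernels at $b$ determines $(X_b;D_b)$ up to isomorphism, so it arises from only finitely many points of $B$.
Their stabilizer in $\PGL(P_b)$ embeds in the finite group $\operatorname{Aut}(X_b;D_b)$.
By (R8), $\det Q_1\otimes\det Q_2$ is ample. Hence so is
\[
(\det Q_1)^{\otimes2}\cong\det Q_0\otimes(\det Q_1\otimes\det Q_2).
\]

Finally, multiplication by the equation of $dN(1-\tau)D$ gives a map $Q_1\to f_*L^d$ that is injective on every fiber.
Its cokernel $R$ is a vector bundle, and $R$ is nef because it is a quotient of $f_*L^d$.
Therefore $\det f_*L^d\cong\det Q_1\otimes\det R$ is ample.
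\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:proper} and \ref{thm:ample}, $\sF$ is a proper Deligne--Mumford stack with an ample line bundle.
The same then holds for its closed substack $\sF_{n,p,I}$.
\end{proof}

For Theorem \ref{thm:ksba} we need one more result, Fujita's semi-canonical modification \cite[Theorem 1.1]{Fuj15}.
Every demi-normal variety $Y$ admits a projective birational morphism $\pi\colon X\to Y$ with $X$ slc and $K_X$ relatively ample.
Moreover, $\pi$ is an isomorphism over a big open set and at the generic points of the double locus of $X$.

\begin{proof}[Proof of Theorem \ref{thm:ksba}]
Let $M$ be an irreducible component of the coarse space, and let $(Y,D_Y)$ be the stable pair at its geometric generic point.
As in \cite[\S~2.8]{FI}, take Fujita's modification $\pi\colon X\to Y$ and set $D=\pi^*(K_Y+D_Y)-K_X$.
The negativity lemma on the normalization gives $D\ge0$, so $(X,D)$ is slc.
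The divisor $K_X+tD=(1-t)K_X+t\pi^*(K_Y+D_Y)$ is ample for $t<1$ close to $1$.
Thus $(X;D)$ is $\bQ$-stable with canonical model $(Y,D_Y)$, and it defines a point of $\sF$ for suitable $p$ and $r$.

Choose a normal proper variety $B$ that is finite over $\sF$ and dominates the closure of this point.
By Proposition \ref{prop:A}, the canonical models form a stable family over $B$.
Its general fiber has coefficients in $I$.
So does every fiber, by the properness of $\cK$ and the uniqueness in (R4).
We obtain a morphism $B\to\cK$ whose image in the coarse space is $M$.

If $km_0=dN$ with $d\gg0$, then $\cL_k$ pulls back to $\det f_*L^d$, which is ample on $B$ by Theorem \ref{thm:ample}.
A power of $\cL_k$ descends to a line bundle $G$ on the coarse space.
As $G$ pulls back to an ample line bundle, the surjection $B\to M$ is finite, and so $G|_M$ is ample.
There are finitely many components, so one sufficiently divisible $k$ works for all of them.
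Hence $G$ is ample.
\end{proof}

\end{document}
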